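# Growth of Sobolev norms for an even-power wave equation on the circle: a short proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giuliani proved that small solutions of $u_{tt}-u_{xx}+V_p*u+u^p=0$ on the circle can increase their Sobolev norm by any prescribed factor, in a time of order $2^pp^{-1}\|u(0)\|^{1-p}$, when $p$ is large and even. We give a short elementary proof, in which the time equals this expression exactly and the threshold for $p$ is independent of the size of the data. The proof uses the boundedness of the one-dimensional wave kernel, the positivity of $u^p$, and the intermediate value theorem. We also give short proofs of the two companion theorems of Giuliani's paper.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with its measure normalized to have total mass one. For $u=\sum_j u_je^{ijx}$ and $\langle j\rangle=\max(1,|j|)$, put
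$$
\|u\|_s^2=\sum_{j\in\mathbb Z}\langle j\rangle^{2s}|u_j|^2,\qquad
\|u\|_{E^s}=\|u\|_{s+1/2}+\|u_t\|_{s-1/2}.
$$
For even $p$ we consider
$$
u_{tt}-u_{xx}+V_p*u+u^p=0,\qquad V_p(x)=1+\cos x+p^2\cos px. \tag{1}
$$
In Fourier variables this reads $\ddot u_j+\omega_j^2u_j=-(u^p)_j$. In [4] the frequencies are $\omega_0=1$, $\omega_j=\sqrt2|j|$ for $|j|\in\{1,p\}$, and $\omega_j=|j|$ otherwise. We use only that
$$
\omega_j=|j|\ \text{ for } |j|\notin\{0,1,p\},\qquad
\langle j\rangle\le\omega_j=\omega_{-j}\le3\langle j\rangle\ \text{ for all } j. \tag{2}
$$
These conditions also hold if the convolution in (1) is computed with either normalized or unnormalized Lebesgue measure.

**Theorem 1.** *Let $s>2$ and $\mathcal C>0$. There is $p_0=p_0(s,\mathcal C)$ such that, for every even $p\ge p_0$ and every $\delta>0$, equation (1) has a smooth real solution on $[0,T]\times\mathbb T$ with*
$$
0<\|u(0)\|_{E^s}\le\delta,\qquad
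\frac{\|u(T)\|_{E^s}}{\|u(0)\|_{E^s}}\ge\mathcal C,\qquad
T=2^pp^{-1}\|u(0)\|_{E^s}^{1-p}.
$$

For $\delta\le 1/21$ the solution extends to all times, by conservation of energy (see §3.1).

### Previous results

Arbitrarily large finite growth of Sobolev norms was obtained by Bourgain [2] for a wave equation with a spectrally defined Laplacian, and by Colliander, Keel, Staffilani, Takaoka and Tao [3] for the cubic Schrödinger equation on $\mathbb T^2$.

For equation (1) the result is the main theorem of Giuliani [4, Theorem 2.1]. There $p_0$ also depends on $\delta$, and $T$ lies between two absolute multiples of $2^pp^{-1}\|u(0)\|_{E^s}^{1-p}$. His proof is the only one I know. It constructs a Birkhoff normal form of order $p+1$ under a Diophantine condition and classifies the resonant monomials. It then finds a drifting orbit of the resonant system and proves a long-time approximation theorem, tracking all constants in $p$. Resonant averaging, as in [5], is an alternative to normal forms, but it too requires an effective system and an approximation theorem.

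### What is new

Theorem 1 contains [4, Theorem 2.1], with an exact time and with $p_0$ independent of $\delta$. The main contribution is the proof, which is all of §2. It uses no normal form, averaging, small divisors or effective system.

We start from a linear wave of height $\varepsilon$ whose quadratic crests lie on characteristic lines. We run the equation until the space-time integral of $u^p$ is about $\varepsilon n^{-2}$. Up to that time the solution stays within about $\varepsilon n^{-2}$ of the linear wave. For large $p$, the nonnegative source $u^p$ is therefore concentrated within about $1/n$ of these lines. It drives the $n$ modes $4,8,\dots,4n$ without cancellation, which produces a norm of at least about $\varepsilon n^{s-2}$.

These solutions differ from those of [4], which follow a four-mode orbit. We do not reproduce that description, or the rate of growth in $p$ that appears within the proof there. Neither is part of the theorem's statement.

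The concentration of a large power near its maximum is Laplace's principle. It is also central to Tao's study [7] of the limit $p\to\infty$ for the defocusing wave equation on the line.

Section 3 proves the other two theorems of [4].

## 2. Proof of Theorem 1

Put $\beta=2^{-s-2}$. Since $s>2$, we can fix an integer $n\ge1$ with $\beta^2n^{s-2}\ge832\sqrt{2s}\,\mathcal C$. Set
$$
h=\frac{\beta}{32n^2},\qquad m=\Big(\frac h{2\pi}\Big)^2,\qquad
\varepsilon=\min\Big(\frac12,\,2\beta\delta\Big),\qquad q=\frac{\varepsilon h}{13}.
$$
As $0<h<1/512$, all sufficiently large $p$ satisfy $p>4n$ and
$$
\frac2p\Big(\frac14\Big)^{p-1}(1+h)^p<\frac h{13}<m\,\frac2p\Big(\frac43\Big)^{p-1}(1-2h)^p, \tag{3}
$$
$$
6(1-3h)^p\le m(1-2h)^p. \tag{4}
$$
This defines $p_0$, which depends only on $s$ and $\mathcal C$. Fix an even $p\ge p_0$.

### Step 1. A family of solutions

For $b\in[\beta,1]$, the function
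$$
w(t,x)=\varepsilon\big[(1-b)\cos(\omega_0t)+b\cos2(x-t)\big]
$$
solves the linear part of (1), and $|w|\le\varepsilon$. Its initial norm is $\|w(0)\|_{E^s}=\varepsilon r(b)$, where
$$
r(b)=\sqrt{(1-b)^2+4^sb^2}+2^sb\le1-b+2^{s+1}b.
$$
Thus $r(\beta)\le3/2$, $r(1)=2^{s+1}\ge8$, and $0<\varepsilon r(b)\le\varepsilon/(2\beta)\le\delta$ for all $b$. The time prescribed by the theorem is $T_b=2^pp^{-1}(\varepsilon r(b))^{1-p}$, so
$$
T_b\,\varepsilon^p=\varepsilon\,\frac2p\Big(\frac2{r(b)}\Big)^{p-1}. \tag{5}
$$

The wave kernel $G(t,x)=\sum_j\omega_j^{-1}\sin(\omega_jt)e^{ijx}$ satisfies $\|G(t,\cdot)\|_{L^\infty}\le13$ for all $t$. Indeed,
$$
\sum_{j\ne0}\frac{\sin|j|t}{|j|}e^{ijx}
=\sum_{j\ge1}\frac{\sin j(t+x)}j+\sum_{j\ge1}\frac{\sin j(t-x)}j
$$
is a sum of two sawtooth functions, each bounded by $\pi/2$. By (2), $G$ is obtained from this series by removing four terms and adding five, each of modulus at most $1$.

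Choose $g\in C_c^\infty(\mathbb R)$ with $g\ge0$ and $g(z)=z^p$ for $|z|\le1$. This is possible because $p$ is even. Let $u$ solve (1), with $g(u)$ in place of $u^p$, with the same initial data as $w$:
$$
u(t,x)=w(t,x)-\int_0^t\!\!\int_{\mathbb T}G(t-\tau,x-y)\,g(u(\tau,y))\,dy\,d\tau. \tag{6}
$$
Since $G$ is bounded and $g$ is globally Lipschitz, Picard iteration gives a unique global continuous real solution. It depends continuously on $b$, uniformly on bounded time intervals. It is smooth, because convolution with $G$ gains one Sobolev derivative and composition with $g$ preserves $H^k(\mathbb T)$ for integers $k\ge0$.

### Step 2. The integral of the source controls the solution

Define the continuous nondecreasing function
$$
Q_b(t)=\int_0^t\!\!\int_{\mathbb T}g(u)\,dx\,d\tau .
$$
*If $Q_b(t)\le q$, then*
$$
|u-w|\le\varepsilon h\quad\text{and}\quad g(u)=u^p\qquad\text{on }[0,t]\times\mathbb T, \tag{7}
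$$
$$
m\,t\,\varepsilon^p(1-2h)^p\le Q_b(t)\le t\,\varepsilon^p(1+h)^p. \tag{8}
$$

Indeed, (6) gives $|u-w|\le13q=\varepsilon h$, so $|u|\le\varepsilon(1+h)\le1$. This proves (7) and the upper bound in (8).

For the lower bound, consider the points $(\tau,x)\in[0,t]\times\mathbb T$ at which both $\omega_0\tau$ and $2(x-\tau)$ lie in $[0,h]+2\pi\mathbb Z$. The first condition holds on at least a fraction $h/2\pi$ of $[0,t]$, since it holds at the beginning of each period. For each $\tau$, the second holds on a fraction $h/2\pi$ of $\mathbb T$. So these points form a set of measure at least $mt$. On this set $w\ge\varepsilon\cos h\ge\varepsilon(1-h)$, and hence $u\ge\varepsilon(1-2h)$. This proves (8).

### Step 3. Choice of $b$

We claim that
$$
Q_1(T_1)<q<Q_\beta(T_\beta).
$$
If $Q_1(T_1)\ge q$, then $Q_1(t)=q$ for some $t\le T_1$. By (8), (5) and (3),
$$
q\le T_1\varepsilon^p(1+h)^p\le\varepsilon\,\frac2p\Big(\frac14\Big)^{p-1}(1+h)^p<q,
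$$
which is impossible. If $Q_\beta(T_\beta)\le q$, the same three formulas give
$$
q\ge m\,T_\beta\,\varepsilon^p(1-2h)^p\ge\varepsilon\,m\,\frac2p\Big(\frac43\Big)^{p-1}(1-2h)^p>q,
$$
which is also impossible.

The function $b\mapsto Q_b(T_b)$ is continuous, so it equals $q$ for some $b\in(\beta,1)$. Fix this $b$ and put $T=T_b$. By (7), $u$ solves the original equation (1) on $[0,T]$, and by (8),
$$
\int_0^T\!\!\int_{\mathbb T}u^p\,dx\,dt=q\ge m\,T\varepsilon^p(1-2h)^p. \tag{9}
$$
The initial norm and the time are as required. It remains to prove the growth.

### Step 4. The source concentrates on characteristics

Write $y=x-t$, and let $1\le k\le n$ be an integer. At each point of $[0,T]\times\mathbb T$ one of two cases occurs.

* If $|\sin2y|\le1/(2n)$, then
$$\cos4ky=1-2\sin^2(2ky)\ge1-2k^2\sin^2(2y)\ge\tfrac12.$$
* Otherwise $|\cos2y|\le1-1/(8n^2)$. Since $b\ge\beta$, we get $|w|\le\varepsilon\big(1-\beta/(8n^2)\big)=\varepsilon(1-4h)$. Hence $|u|\le\varepsilon(1-3h)$ by (7).

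Since $u^p\ge0$, in both cases
$$
u^p\cos4ky\ge\tfrac12u^p-\tfrac32\varepsilon^p(1-3h)^p.
$$
Integrating, and using (4) and (9), we obtain
$$
\int_0^T\!\!\int_{\mathbb T}u^p\cos4k(x-t)\,dx\,dt\ge\frac q2-\frac14\,m\,T\varepsilon^p(1-2h)^p\ge\frac q4. \tag{10}
$$

### Step 5. Growth

Let $j\in J=\{4,8,\dots,4n\}$. Then $u_j(0)=\dot u_j(0)=0$, and $\omega_j=j$ because $p>4n$. By (1),
$$
\frac d{dt}\Big[e^{ijt}(\dot u_j-iju_j)\Big]=e^{ijt}(\ddot u_j+j^2u_j)=-\int_{\mathbb T}u^pe^{-ij(x-t)}\,dx.
$$
Integrate over $[0,T]$ and take real parts. By (10), $j|u_j(T)|+|\dot u_j(T)|\ge q/4$. The triangle inequality in $\ell^2(J)$ now gives
$$
\|u(T)\|_{E^s}\ge\Big(\sum_{j\in J}j^{2s-1}\big(j|u_j(T)|+|\dot u_j(T)|\big)^2\Big)^{1/2}
\ge\frac q4\Big(\sum_{k=1}^nk^{2s-1}\Big)^{1/2}\ge\frac{q\,n^s}{4\sqrt{2s}}.
$$
Finally, $q=\varepsilon\beta/(416n^2)$ and $\|u(0)\|_{E^s}\le\varepsilon/(2\beta)$. Therefore
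$$
\frac{\|u(T)\|_{E^s}}{\|u(0)\|_{E^s}}\ge\frac{\beta^2n^{s-2}}{832\sqrt{2s}}\ge\mathcal C .\qquad\blacksquare
$$

## 3. The two companion theorems

### 3.1. Large final norm for large $s$

We first recall why smooth real data with $\|u(0)\|_{E^{1/2}}\le1/21$ give global solutions of (1). Take the global solution of the truncated equation, as in Step 1, and put $X^2=\sum_j(|\dot u_j|^2+\omega_j^2|u_j|^2)$. By (2) and Cauchy–Schwarz, $X(0)\le1/7$ and $\|u\|_{L^\infty}\le3X$.

As long as $X\le1/3$, the truncation is inactive, and the conserved energy $\frac12X^2+\frac1{p+1}\int_{\mathbb T}u^{p+1}$ lies between $X^2/6$ and $5X^2/6$. Hence $X(t)\le\sqrt5/7<1/3$. By continuity this bound holds for all time.

**Theorem 2.** *Let $0<\delta\le1/21$, and let $p$ be the least even integer with $p\ge1/\delta$. There are a smooth global solution $u$ of (1) and a time $T$, both depending only on $p$, such that*
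$$
\|u(0)\|_{E^s}=1/p\le\delta\ \text{ for every } s,\qquad \lim_{s\to\infty}\|u(T)\|_{E^s}=\infty .
$$
*With $T_*=2^pp^{-1}\|u(0)\|_{E^s}^{1-p}$, one has $T_*\le T\le2T_*\le(3/\delta)^{p-1}$.*

In particular, for every $K\ge3$ we have $\|u(T)\|_{E^s}\ge K$ for all $s\ge s_0(p,K)$, and $T\le(K/\delta)^{p-1}$. This gives [4, Theorem 2.2].

*Proof.* Take $u(0)=\sqrt2\,p^{-1}\cos x$ and $u_t(0)=0$. Every $E^s$ norm of these data is $1/p$, so the solution is global.

Suppose that $u_j(t)=0$ for all $|j|\ge2$ and all $t\in[T_*,2T_*]$. On that interval, the $p$-th Fourier component of (1) reads $(u_1)^p=0$. So $u_{\pm1}=0$, and $u$ is independent of $x$ there. By uniqueness and translation invariance, $u(0)$ is then independent of $x$, which is false.

Hence $u_j(T)\ne0$ for some $|j|\ge2$ and some $T\in[T_*,2T_*]$, and $\|u(T)\|_{E^s}\ge2^s|u_j(T)|\to\infty$. Finally, $2T_*=\frac4p(2p)^{p-1}$, where $p\ge4$ and $2p\le2/\delta+4\le3/\delta$. $\blacksquare$

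### 3.2. The Schrödinger equation

Consider
$$
iu_t-u_{xx}+V*u+\cos(Nx)|u|^2u=0,\qquad (V*u)_j=V_ju_j. \tag{11}
$$
Here the first Picard iterate suffices. This device, and the use of the Wiener algebra, are standard in work on ill-posedness; see [1, 6].

**Theorem 3.** *Let $s>0$, $0<\delta<1<K$ and $\mathcal C=K/\delta$. Let $N\ge N_0:=\lceil64(1600\,\mathcal C)^{2/s}\rceil$ be an integer, and put $k=\lceil\sqrt N\rceil$. Let $V$ be any trigonometric polynomial with real Fourier coefficients such that $V_j=-j^2$ for $j=k$ and $j=k+N$. Then (11) has a smooth solution on $[0,T]\times\mathbb T$ with*
$$
\|u(0)\|_s=\delta,\qquad\|u(T)\|_s\ge K,\qquad T=\tfrac1{400}N^s\|u(0)\|_s^{-2}.
$$
*If $K=\delta^{-\alpha}$ with $\alpha>1$, and $N=N_0$, then $T\le6400\cdot65^s\,\mathcal C^3$.*

One may take $V$ with the four wavenumbers $1,2,k,k+N$, and use cosines with these wavenumbers to make $V$ real-valued. This gives [4, Theorem 2.3]. The polynomial bound there is $T\lesssim\mathcal C^6$, and it is likewise obtained for fixed $s$ and a suitable $N$.

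*Proof.* Put $\varepsilon=\delta k^{-s}$, $w=\varepsilon e^{ikx}$ and $T=N^s\delta^{-2}/400$. Then $\|w\|_s=\delta$ and $T\varepsilon^2\le1/400$.

Let $L=-\partial_x^2+V*$ and $F(u)=\cos(Nx)|u|^2u$. Since $Lw=0$, the solution with initial datum $w$ is given by
$$
u(t)=w+i\int_0^te^{i(t-\tau)L}F(u(\tau))\,d\tau .
$$
The group $e^{itL}$ preserves the algebra norm $\|u\|_A=\sum_j|u_j|$. On the ball $\|u\|_A\le2\varepsilon$, the map $F$ is bounded by $8\varepsilon^3$ and is $12\varepsilon^2$-Lipschitz. The contraction principle therefore gives a solution in this ball on $[0,T]$, with
$$
\|u-w\|_A\le8T\varepsilon^3,\qquad\|F(u)-F(w)\|_A\le96T\varepsilon^5\le\varepsilon^3/4 .
$$
The solution is smooth, by Gronwall's lemma and the standard product estimate $\|F(u)\|_\sigma\le C_{\sigma,N}\|u\|_A^2\|u\|_\sigma$ for $\sigma\ge0$.

The symbol of $L$ vanishes at $k+N$, and $F(w)_{k+N}=\varepsilon^3/2$. Hence $|u_{k+N}(T)|\ge T\varepsilon^3/4$. Since $k\le2\sqrt N$,
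$$
\|u(T)\|_s\ge\frac{N^sT\varepsilon^3}4=\frac{\delta}{1600}\,\frac{N^{2s}}{k^{3s}}\ge\frac\delta{1600}\Big(\frac{\sqrt N}8\Big)^s\ge K .
$$
The last assertion follows from $N_0^s\le65^s(1600\,\mathcal C)^2$ and $\delta^{-2}\le\mathcal C$. $\blacksquare$
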